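\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\HH{{\mathbb H}}
\def\K{{\cal K}}
\def\B{{\cal B}}
\def\dd{{\rm d}}
\def\ve{\varepsilon}
\def\vt{\vartheta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wr}{Wr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Theta Functions and the Hall Viscosity of\\ Non-abelian Quantum Hall States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove Read's formula for the Hall viscosity, in its integrated form, for the bosonic
Read-Rezayi states of every level $k$ and for the Laughlin states of every filling $1/m$.
As the number of particles grows, the Berry curvature per particle on the Teichm\"uller space
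of the torus converges weakly to the predicted multiple of the hyperbolic area. No screening
hypothesis and no spectral gap are assumed. The main step shows that the norms of all the
non-abelian states have a common thermodynamic limit, independent of the shape of the torus.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{ASZ} Avron, Seiler and Zograf identified the non-dissipative viscosity of a quantum Hall
fluid with the Berry curvature of its ground states on the torus $\C/(\Z+\tau\Z)$, as
$\tau=\tau_1+i\tau_2$ varies in the upper half plane $\HH$. They computed it for a filled Landau
level, where the state is a determinant of theta functions (see also \cite{Le}).

For fractional fillings Read \cite{Re} proposed the formula
\begin{equation}
\label{read}
\eta^H=\tfrac12\,\hbar\,\bar n\,\bar s .
\end{equation}
Here $\bar n$ is the particle density and $\bar s$, the mean orbital spin, is half of the shift of
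the state on the sphere. Thus $\bar s=m/2$ for the Laughlin state at filling $1/m$, and $\bar s=1$
for the bosonic Read-Rezayi state at filling $k/2$ \cite{RR1}. The latter is non-abelian for
$k\geq2$, and for $k=2$ it is the bosonic Moore-Read state \cite{MR}.

The curvature is determined by the $\tau$-dependence of the norms of the states, which are integrals
over the positions of $N\to\infty$ particles. For Laughlin states the derivations in \cite{Re,TV}
assume that the associated plasma screens. For non-abelian states the derivation in \cite{Re} rests
on a generalized screening hypothesis. A plasma description of the Moore-Read state was found in
\cite{BGN}, and it too is used together with screening. Further arguments and numerical tests can be
found in \cite{RR2,ZNS,Fr}, and reviews in \cite{HHSV,Kl}. On the rigorous side, the free energy of
the one-component plasma, which is the logarithm of a Laughlin norm, is well understood to order $N$
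\cite{LS,BBNY}. These electrostatic methods do not apply to the Read-Rezayi states, whose wave
functions are sums of exponentially many complex terms. To our knowledge, neither a thermodynamic
limit of their norms nor any unconditional form of (\ref{read}) has been established for $k\geq2$.

In this paper we prove both. Let $s_N(\tau)$ be the orbital spin read off from the Berry curvature at
particle number $N$ (definition \ref{spin}), and let $\dd\mu=\tau_2^{-2}\dd\tau_1\dd\tau_2$. Theorems
\ref{tvisc} and \ref{tlaughlin} state that for every relatively compact region ${\cal O}\subset\HH$
whose boundary has measure zero,
\begin{equation}
\label{main}
\lim_{N\to\infty}\frac1{\mu({\cal O})}\int_{\cal O}s_N\,\dd\mu=
\begin{cases}
1 & \text{for the bosonic Read-Rezayi states, } k\geq1,\\
m/2 & \text{for the Laughlin states, } m\geq1.
\end{cases}
\end{equation}
In other words, the Berry phase around every fixed smooth simple loop in $\HH$, however small, is the
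one predicted by (\ref{read}), up to $o(N)$. We do not prove convergence at each single point $\tau$,
and we do not treat the fermionic Read-Rezayi states.

For the non-abelian states the argument has four steps.
\begin{itemize}
\item[1)] In subsection \ref{s31} we write the squared norm of a level $k$ state as the second moment
of a product of $k$ determinants. The matrices are Gaussian superpositions of coherent states, and so
they depend locally on a white noise on the torus.

\item[2)] We replace $|\det\Gamma|^2$ by $\det(\ve+\Gamma^*\Gamma)$. For these regularized
determinants, locality gives a thermodynamic limit which does not depend on $\tau$
(proposition \ref{plocal}).

\item[3)] For four special choices the matrices are symmetric. The regularization can then be removed,
at a cost $O(\sqrt\ve)$ per particle, by running a Brownian motion while $\ve$ decreases to zero
(proposition \ref{premove}).

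\item[4)] An inequality for Wronskians of theta functions shows that no state in the
$(k+1)$-dimensional space has an exponentially smaller norm than the others (proposition \ref{pall}).
\end{itemize}
The idea of regularizing a determinant by a small Gaussian perturbation is due to \'Sniady \cite{Sn},
and the use of a Hamilton-Jacobi equation in $\ve$ is familiar from the work of Driver, Hall and Kemp
\cite{DHK}. Our noise has only $2d$ independent components for a $d\times d$ matrix. Symmetry is
what turns their equation into a usable inequality.

The paper is arranged as follows. Section \ref{s2} introduces the states and approximates the
coherent states of a large torus by a model which does not depend on $\tau$. Section \ref{s3} contains
the four steps above. In section \ref{s4} we deduce the main theorems, and treat the Laughlin states
by a shorter version of the same argument. The Wronskian inequality is proved in the appendix.

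\section{Theta Functions and Quantum Hall States}
\label{s2}

\subsection{Theta Functions on Elliptic Curves}

Write $p=(x,y)\in\R^2$, $z=x+\tau y$ and $\Pi=[0,1]^2$. For $M\geq1$ consider the Hilbert space of
functions with
$$
f(x+1,y)=f(x,y),\quad f(x,y+1)=e^{-2\pi iMx}f(x,y),\quad \|f\|^2=\int_\Pi|f|^2\dd x\dd y<\infty .
$$
It does not depend on $\tau$. The lowest Landau level $H_M=H_M(\tau)$ is the subspace of functions
$e^{\pi iM\tau y^2}\theta(z)$ with $\theta$ entire. A non-zero element of $H_M$ has $M$ zeros on
$\R^2/\Z^2$. The functions
\begin{equation}
\label{basis}
e^M_j(p)=\sum_{n\in j/M+\Z}e^{\pi iM\tau(n+y)^2+2\pi iMnx},\qquad j\in\Z/M\Z,
\end{equation}
are holomorphic in $\tau$ and form a basis of $H_M$, with
\begin{equation}
\label{orth}
\langle e^M_j,e^M_l\rangle=(2M\tau_2)^{-1/2}\delta_{jl}.
\end{equation}
This classical relation expresses the unitarity of the coherent state transform which takes Dirac
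combs to theta functions, see \cite[Section 3]{FMN}. From (\ref{basis}) we also have
\begin{equation}
\label{heis}
e_j^M(x+\tfrac1M,y)=e^{2\pi ij/M}e_j^M(x,y),\qquad e_j^M(x,y+\tfrac1M)=e^{-2\pi ix}e^M_{j+1}(x,y).
\end{equation}
If $f,g\in H_M$ and $a\in\R^2$, then $p\mapsto f(p+a)g(p-a)$ belongs to $H_{2M}$.

Let $d\geq2$, and let
$$
\vt(z)=\sum_{n\in\frac12+\Z}e^{\pi i\tau n^2+2\pi in(z+\frac12)},\qquad
\vt_0(z)=\sum_{n\in\Z}e^{\pi i\tau n^2+2\pi inz}.
$$
Put $\vt_*=\vt_0$ for odd $d$ and $\vt_*=\vt$ for even $d$. With $Z=z_1+\dots+z_d$, the filled Landau
level is given by the Frobenius formula
\begin{equation}
\label{frob}
S:=\det\big[e_j^d(p_l)\big]=J\,\vt_*(Z),\qquad
J=\gamma_d(\tau)\,e^{\pi id\tau\sum y_l^2}\prod_{j<l}\vt(z_j-z_l),
\end{equation}
where $\gamma_d$ is holomorphic and has no zeros. Indeed, $S$ and $J\vt_*(Z)/\gamma_d$ are both
non-zero antisymmetric elements of $H_d^{\otimes d}$, holomorphic in $\tau$.

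\subsection{Laughlin and Read-Rezayi Bundles}

Let $m\geq1$ and choose $\alpha\in\{0,\frac12\}$ with $\alpha\equiv m(d-1)/2$ modulo $1$. The
{\em Laughlin states} of $N=d$ particles at filling $1/m$ are the linear combinations of \cite{HR}
\begin{equation}
\label{laughlin}
\Psi_j=J^mF_j(Z),\qquad F_j(Z)=\sum_{n\in\frac{j+\alpha}m+\Z}e^{\pi im\tau n^2+2\pi in(mZ+\alpha)},
\qquad j\in\Z/m\Z .
\end{equation}
They lie in $H_{md}^{\otimes d}$.

For $m=2$ the two states $\Psi_0,\Psi_1$ are symmetric. We regard them as elements of the symmetric
algebra of $H_{2d}$, in which the product is the tensor product averaged over permutations. The
{\em bosonic Read-Rezayi states} of level $k$, with $N=kd$ particles, are
\begin{equation}
\label{rr}
\Psi_P=P(\Psi_0,\Psi_1)\in{\rm Sym}^NH_{2d},\qquad P\text{ a binary form of degree }k .
\end{equation}
Since $P$ is a product of linear forms and the symmetric algebra has no zero divisors, these states
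form a space of dimension $k+1$. They vanish when $k+1$ particles coincide, so they are ground states
of the $(k+1)$-body contact interaction of \cite{RR1}. The description (\ref{rr}) by symmetrization is
that of \cite{CGT}, see \cite{RNBR} for the torus, and we take it as the definition. We write $|P|$ for
the Euclidean norm of the coefficients of $P$.

As $\tau$ varies, both families span holomorphic subbundles of a fixed Hilbert space. The Berry
connection of such a subbundle is its Chern connection.

\begin{definition}
\label{spin}
Let $V$ be a holomorphic bundle of $N$-particle states over $\HH$, of rank $r$, and let $h$ be the Gram
matrix of a local holomorphic frame. The orbital spin of $V$ is the function
$$
s_V(\tau)=\frac{\tau_2^2}{rN}\,\big(\partial_{\tau_1}^2+\partial_{\tau_2}^2\big)\log\det h(\tau).
$$
\end{definition}

This does not depend on the frame. It is non-negative, because $\det h$ is the squared norm of a
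holomorphic function with values in a Hilbert space. Up to the choice of orientation, the trace of the
Berry curvature is $\frac12rNs_V\,\dd\mu$, and the Hall viscosity of \cite{ASZ}, averaged over the
states in $V$, is $\frac12\hbar\bar ns_V$. For the filled Landau level, (\ref{orth}) gives $s_V=1/2$.

\subsection{Coherent States on Large Tori}

From now on $\tau$ ranges over a fixed compact set $\K\subset\HH$. The letter $C$ denotes positive
constants which depend only on $\K$, $k$ and $m$.

We give the torus area $d$, by using the measure $\dd A=d\,\dd x\dd y$ and the coordinate
$\zeta=(d/\tau_2)^{1/2}z$, in which $\dd A$ is Lebesgue measure. For $b=(b_1,b_2)\in\R^2$ define
$$
v^b(p)=(2\tau_2/d)^{1/4}\,e^{2\pi ib_2x}\,\big(e_j^d(p+b/d)\big)_{j\in\Z/d\Z}\in\C^d .
$$
By (\ref{orth}),
\begin{equation}
\label{resol}
\int_\Pi v^b(p)\,v^b(p)^*\,\dd A(p)=I .
\end{equation}
If we insert (\ref{basis}), apply Poisson summation to the resulting sum over $n\in\frac1d\Z$, and
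evaluate the Gaussian integral, we obtain
\begin{equation}
\label{kernel}
\sum_jv^b_j(p)\overline{v^b_j(p')}=\sum_{\lambda\in\Z^2}\chi_\lambda\,K(p+\lambda,p'),
\end{equation}
where the $\chi_\lambda$ are functions of modulus one, $\chi_0=1$, and
\begin{equation}
\label{plane}
K(p,p')=e^{-\pi idxy}\;e^{-\frac\pi2|\zeta-\zeta'|^2+\pi i\,{\rm Im}(\zeta\bar\zeta')}\;e^{\pi idx'y'} .
\end{equation}
The middle factor is the Bargmann kernel of the plane, which is the kernel of an orthogonal
projection. As a function of $\zeta,\zeta'$ it involves neither $\tau$ nor $b$.

\begin{lemma}
\label{lblock}
For every $R\geq1$ there is a map $u_R$ from the square $[0,R]^2\subset\C$ to a Hilbert space $E_R$
of dimension at most $2R^2$ with the following property. For all large $d$ there is an integer
$L=d/R^2-O(\sqrt d)$, independent of $\tau\in\K$, such that for each $\tau\in\K$ one can find
\begin{itemize}
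\item[a)] non-overlapping squares $Q_l=\zeta_l+[0,R]^2\subset\zeta(\Pi)$, $l=1,\dots,L$,
\item[b)] isometries $U_l:E_R\to L^2(\Pi,\dd A)$ with mutually orthogonal ranges,
\item[c)] vectors $u(p)$, equal to $U_lu_R(\zeta(p)-\zeta_l)$ up to a phase when $\zeta(p)\in Q_l$,
and equal to $0$ when $\zeta(p)$ is in none of the squares,
\item[d)] isometries $I_b:\C^d\to L^2(\Pi,\dd A)$,
\end{itemize}
for which $|v^b(p)|\leq C$, $\|u(p)\|\leq 1$ and
\begin{equation}
\label{approx}
\int_\Pi\|I_bv^b(p)-u(p)\|^2\,\dd A(p)\leq Cd/R\qquad\text{for all }b .
\end{equation}
\end{lemma}

\begin{proof}
We identify $\Pi$ with the parallelogram $\zeta(\Pi)$, which has area $d$ and perimeter at most
$C\sqrt d$. For large $d$ it contains $L=\lceil d/R^2-C\sqrt d/R\rceil$ squares of a grid of side $R$,
and the remaining area is at most $d/R$. The sum $\sum_\lambda|K(p+\lambda,p')|$ is bounded by $C$, so
$|v^b|\leq C$.

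Let $(I_bw)(p')=\sum_jw_j\overline{v_j^b(p')}$. This is an isometry by (\ref{resol}), and $I_bv^b(p)$
is the function (\ref{kernel}) of $p'$. Let $Q$ be one of the squares, and for $p\in Q$ put
$u'(p)={\bf 1}_QK(p,\cdot)$. The difference $I_bv^b(p)-u'(p)$ is bounded at $p'$ by the sum of
$|K(p,p'-\lambda)|$ over those $\lambda$ for which $p'-\lambda\notin Q$. As this sum is at most $C$,
$$
\int_Q\|I_bv^b(p)-u'(p)\|^2\,\dd A\leq C\int_Q\int_{\R^2\setminus Q}|K|\,\dd A\,\dd A\leq CR .
$$
The operator $f\mapsto\int_Qf(p)u'(p)\dd A$ on $L^2(Q)$ is the compression of a projection. Its
eigenvalues $\nu_j\in[0,1]$ satisfy
$$
\sum\nu_j=R^2,\qquad\sum\nu_j(1-\nu_j)=\int_Q\int_{\R^2\setminus Q}|K|^2\,\dd A\,\dd A\leq CR .
$$
Let $u(p)$ be the projection of $u'(p)$ to the span of the eigenvectors with $\nu_j\geq1/2$. This span
has dimension at most $2R^2$, and
$$
\int_Q\|u'-u\|^2\,\dd A=\sum_{\nu_j<1/2}\nu_j^2\leq CR .
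$$
Summing over the squares and adding the remaining area gives (\ref{approx}).

Finally, a simultaneous translation of $\zeta$ and $\zeta'$ multiplies the Bargmann kernel by a factor
$\phi(\zeta)\overline{\phi(\zeta')}$ with $|\phi|=1$. By (\ref{plane}), the construction on any square
is therefore unitarily equivalent, up to phases, to the same construction for the Bargmann kernel on
$[0,R]^2$. The latter defines $E_R$ and $u_R$.
\end{proof}

\section{Non-abelian States and Gaussian Determinants}
\label{s3}

\subsection{Norms as Gaussian Moments}
\label{s31}

Let $W$ be circular complex white noise on $(\Pi,\dd A)$, so that
$\E|\int f\dd W|^2=\int|f|^2\dd A$. Its restriction to $H_{2d}$ is a random linear functional $\xi$.
Using a basis of $H_{2d}$ which is orthonormal for $\dd A$, we view $\xi$ as a standard complex
Gaussian vector in $\C^{2d}$.

An element $\Psi\in{\rm Sym}^nH_{2d}$ defines the polynomial $\Psi(\xi)=\xi^{\otimes n}(\Psi)$. This
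correspondence is multiplicative, and $\E|\Psi(\xi)|^2=n!\,d^n\|\Psi\|^2$, as one checks on monomials.
With $\Psi_0,\Psi_1$ the Laughlin states for $m=2$, put
$$
D=(D_0,D_1),\qquad D_j(\xi)=\frac{(2\tau_2/d)^{d/2}}{d!}\,\Psi_j(\xi).
$$
These are homogeneous polynomials of degree $d$, and
\begin{equation}
\label{fock}
\E\,|P(D)|^2=\frac{N!\,(2\tau_2)^N}{(d!)^{2k}}\,\|\Psi_P\|^2 .
\end{equation}

Consider now the $d\times d$ random matrices
\begin{equation}
\label{gamma}
\Gamma_b=\int_\Pi v^b(p)\,v^{-b}(p)^T\,\dd W(p),
\end{equation}
whose entries are $(2\tau_2/d)^{1/2}\,\xi\big(e^d_j(\cdot+b/d)\,e^d_l(\cdot-b/d)\big)$. Let
$c=(c_0,c_1)$ be the basis $(e_0^2,e_1^2)$ of $H_2$ if $d$ is odd, and the basis $(e_1^2,-e_0^2)$ if
$d$ is even.

\begin{lemma}
\label{ldet}
We have $\det\Gamma_b=c_0(b)D_0+c_1(b)D_1$.
\end{lemma}

\begin{proof}
Expanding the determinant gives
$$
\det\Gamma_b=\frac{(2\tau_2/d)^{d/2}}{d!}\;\xi^{\otimes d}\big(S(\cdot+b/d)\,S(\cdot-b/d)\big),
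$$
where all $d$ particles are translated. By (\ref{frob}) the product of the two determinants $S$ is
$J^2e^{2\pi i\tau b_2^2}\vt_*(Z+w)\vt_*(Z-w)$, with $w=b_1+\tau b_2$. The lemma follows from
$e^2_j(b)=e^{2\pi i\tau b_2^2}F_j(w)$ and the addition formulas
\begin{align*}
\vt_0(Z+w)\vt_0(Z-w)&=F_0(Z)F_0(w)+F_1(Z)F_1(w),\\
\vt(Z+w)\vt(Z-w)&=F_0(Z)F_1(w)-F_1(Z)F_0(w).\qedhere
\end{align*}
\end{proof}

The functions $c_0,c_1$ have no common zero. Let $\B=\{0,\frac12\}^2$ be the set of half periods, and
define a quartic form and a Wronskian by
$$
\Lambda(X_0,X_1)=\prod_{\beta\in\B}\big(c_0(\beta)X_0+c_1(\beta)X_1\big),\qquad
\Wr=c_0\,\partial_{b_1}c_1-c_1\,\partial_{b_1}c_0\in H_4 .
$$
Thus $\Lambda(D)=\prod_{\beta\in\B}\det\Gamma_\beta$.

The two zeros of a non-zero element of $H_2$ add up to $0$, by Abel's theorem and the example
$\vt_0^2$. Hence $c_0(\beta)c_1-c_1(\beta)c_0$ has a double zero at $\beta$ and no other zero. It
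follows that the four vectors $c(\beta)$ are pairwise independent, and that the four zeros of $\Wr$
are the points of $\B$. The elements $\Lambda(c_1,-c_0)$ and $\Wr^2$ of $H_8$ then have the same
divisor, so they are proportional. All these objects are continuous in $\tau$ and depend on $d$ only
through its parity. Therefore
\begin{equation}
\label{quartic}
|\Lambda(c_1(b),-c_0(b))|\leq C|\Wr(b)|^2,
\end{equation}
\begin{equation}
\label{sandwich}
C^{-1}|\Lambda(D)|^{1/4}\leq|D|\leq C\max_{\beta\in\B}|\det\Gamma_\beta| .
\end{equation}

\begin{remark}
The vector $\xi$ is the class of an extension of line bundles on the elliptic curve, and $P(D)$ is the
pull-back of a level $k$ non-abelian theta function to the space of extensions, as in \cite{Be}. We
will not need this interpretation.
\end{remark}

\subsection{Regularized Determinants}

We first record a way of comparing two exponential moments.

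\begin{lemma}
\label{lholder}
Let $X,Y\geq0$ be random variables with $\E e^{2X},\E e^{2Y}\leq e^{Bd}$ and
$\E e^{q|X-Y|}\leq e^d$, where $q\geq2$. Then $|\log\E e^X-\log\E e^Y|\leq(B+1)d/q$.
\end{lemma}

\begin{proof}
Apply H\"older's inequality to $e^X\leq(e^Y)^{1-2/q}(e^{2Y})^{1/q}(e^{q|X-Y|})^{1/q}$ and use
$\E e^Y\geq1$. Then exchange $X$ and $Y$.
\end{proof}

\begin{proposition}
\label{plocal}
For each $\ve>0$ there is a real number $\varphi(\ve)$ such that
$$
\lim_{d\to\infty}\frac1d\log\E\prod_{\beta\in\B}\det(\ve+\Gamma_\beta^*\Gamma_\beta)^{t_\beta}=\varphi(\ve),
$$
uniformly over $\tau\in\K$ and over the exponents $t_\beta\geq0$ with $\sum t_\beta=k$.
\end{proposition}

\begin{proof}
We identify two-tensors with operators. For a finite rank operator $G$ with singular values $\sigma_j$
put $\Phi(G)=\sum\log(1+\sigma_j^2/\ve)$. The summand is $\ve^{-1/2}$-Lipschitz in $\sigma_j$, so by
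Mirsky's inequality
\begin{equation}
\label{lip}
|\Phi(G)-\Phi(G')|\leq\ve^{-1/2}\|G-G'\|_1,
\end{equation}
where $\|\cdot\|_1$ is the trace norm.

Suppose that $G=\int M(p)\dd W(p)$ always has rank at most $3d$, and that $\|M(p)\|_1\leq g(p)$. Write
$\|g\|_2^2=\int g^2\dd A$. Comparison with the Hilbert-Schmidt norm gives
$\E\|G\|_1\leq\sqrt{3d}\,\|g\|_2$. Moreover $\|G\|_1$ is a $\|g\|_2$-Lipschitz function of the noise,
by the Cauchy-Schwarz inequality. The Gaussian concentration inequality then gives
\begin{equation}
\label{conc}
\log\E\,e^{t\|G\|_1}\leq t\sqrt{3d}\,\|g\|_2+t^2\|g\|_2^2,\qquad t\geq0 .
\end{equation}

Take $u$ from lemma \ref{lblock} and put
$$
\Gamma^\flat=\int u\otimes u\,\dd W,\qquad X=\sum t_\beta\Phi(\Gamma_\beta),\qquad Y=k\,\Phi(\Gamma^\flat).
$$
The expectation in the proposition is $\ve^{kd}\,\E e^X$. The rank of $\Gamma^\flat$ is at most
$2LR^2\leq2d$. By (\ref{lip}) with $G'=0$, by (\ref{conc}) with $g=C$, and by convexity of the
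exponential, we have $\E e^{2X},\E e^{2Y}\leq e^{Bd}$, where $B$ depends on $\ve$ but not on $R$.

The tensor $(I_\beta\otimes I_{-\beta})\Gamma_\beta$ has the same non-zero singular values as
$\Gamma_\beta$. By (\ref{approx}), its difference with $\Gamma^\flat$ satisfies the hypotheses of
(\ref{conc}) with $\|g\|_2^2\leq Cd/R$. Given $q\geq2$ we can therefore fix $R$ so large that
$\E e^{q|X-Y|}\leq e^d$ for all large $d$. Lemma \ref{lholder} yields
$$
\Big|\frac1d\log\E e^X-\frac1d\log\E e^Y\Big|\leq\frac{B+1}q .
$$
Phases can be absorbed in the noise. So $\Gamma^\flat$ is an orthogonal sum of $L$ independent blocks,
whose singular values have a law depending only on $R$. Hence $d^{-1}\log\E e^Y$ is $L/d$ times a
number which depends only on $R$, $\ve$ and $k$, and it converges as $d\to\infty$. Since $q$ is
arbitrary, $d^{-1}\log\E e^X$ converges uniformly to a constant.
\end{proof}

\subsection{Removal of the Regularization}

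\begin{proposition}
\label{premove}
For all $d$, $\tau$ and $\ve>0$,
$$
\E\prod_{\beta\in\B}\det(\ve+\Gamma_\beta^*\Gamma_\beta)^{k/4}\leq e^{2kd\sqrt\ve}\;\E\,|\Lambda(D)|^{k/2}.
$$
\end{proposition}

\begin{proof}
Let $\beta\in\B$. Since $2\beta/d\in\frac1d\Z^2$, the relations (\ref{heis}) give
$v^\beta(p)=\phi(p)Uv^{-\beta}(p)$, with $U$ a constant unitary matrix and $|\phi|=1$. Put
$w=\phi^{1/2}v^{-\beta}$. Then $\Gamma_\beta=UG$, where
$$
G=\int ww^T\dd W\quad\text{is symmetric},\qquad\int ww^*\dd A=I .
$$
Replace the noise by a Brownian motion $W_t$ with $W_1=W$, and let $G_t$ be the resulting process.

Let $\Upsilon(\ve,G)=\log\det(\ve+G^*G)$, and write $\rho=(\ve+G^*G)^{-1}$ and
$\rho'=(\ve+GG^*)^{-1}$. For any matrix $M$ and a complex parameter $\lambda$,
$$
\partial_\lambda\partial_{\bar\lambda}\Upsilon(\ve,G+\lambda M)\big|_{\lambda=0}
=\tr\big(\rho M^*(I-G\rho G^*)M\big)=\ve\tr(\rho M^*\rho'M).
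$$
As $G$ is symmetric we have $\rho=\overline{\rho'}$. For $M=ww^T$ the last expression is therefore
$\ve(w^*\rho'w)^2$. So the generator ${\cal L}$ of $G_t$ satisfies
\begin{equation}
\label{hj}
{\cal L}\Upsilon=\ve\int_\Pi(w^*\rho'w)^2\,\dd A\geq\frac\ve d\,(\tr\rho')^2
=\frac\ve d\,(\partial_\ve\Upsilon)^2,
\end{equation}
by the Cauchy-Schwarz inequality.

Put $\ve_t=(\sqrt\ve-t)^2$ for $0\leq t<\sqrt\ve$. By It\^o's formula and (\ref{hj}), the drift of
$\Upsilon(\ve_t,G_{1+t})$ is at least
$$
\frac{\eta^2}d-2\eta\geq-d,\qquad\text{where }\eta=\sqrt{\ve_t}\;\partial_\ve\Upsilon .
$$
The gradient of $\Upsilon$ in $G$ is bounded as long as $\ve_t$ stays away from zero. Hence
$$
\E\big[\Upsilon(\ve_t,G_{1+t})\,\big|\,W_1\big]\geq\Upsilon(\ve,G_1)-d\sqrt\ve .
$$
We multiply by $k/4$, sum over $\beta\in\B$, exponentiate and use Jensen's inequality. Then we take
expectations and let $t\to\sqrt\ve$, using dominated convergence. The result is
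$$
\E\prod_{\beta}\det(\ve+\Gamma_\beta^*\Gamma_\beta)^{k/4}\leq
e^{kd\sqrt\ve}\;\E\,\big|\Lambda(D(\xi_{1+\sqrt\ve}))\big|^{k/2}.
$$
The function $|\Lambda(D)|^{k/2}$ is homogeneous of degree $2kd$. The last expectation is thus
$(1+\sqrt\ve)^{kd}\,\E|\Lambda(D)|^{k/2}$.
\end{proof}

\begin{corollary}
\label{climit}
There is a real number $\varphi_0$ such that both $d^{-1}\log\E|D|^{2k}$ and
$d^{-1}\log\E|\Lambda(D)|^{k/2}$ converge to $\varphi_0$, uniformly for $\tau\in\K$.
\end{corollary}

\begin{proof}
By proposition \ref{premove} and (\ref{sandwich}), both expectations lie between
$$
C^{-1}e^{-2kd\sqrt\ve}\;\E\prod_\beta\det(\ve+\Gamma_\beta^*\Gamma_\beta)^{k/4}
\qquad\text{and}\qquad C\sum_\beta\E\det(\ve+\Gamma_\beta^*\Gamma_\beta)^k .
$$
By proposition \ref{plocal}, their logarithms divided by $d$ lie between
$\varphi(\ve)-2k\sqrt\ve-o(1)$ and $\varphi(\ve)+o(1)$. Now let $\ve\to0$.
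\end{proof}

\subsection{Extension to All States}

Corollary \ref{climit} bounds $\E|P(D)|^2$ from above for every $P$. For the lower bound we must
exclude that the ratio $D_0/D_1$ concentrates exponentially near the roots of $P$. We do so by bounding
the derivative of this ratio from below. Let $\nabla$ be the holomorphic gradient in $\xi$, and put
$$
\Omega=D_0\nabla D_1-D_1\nabla D_0 .
$$

\begin{lemma}
\label{lgrad}
For all $\xi\in\C^{2d}$ and $\tau\in\K$ we have $|\Lambda(D(\xi))|^{1/2}\leq d^{C}|\xi|\,|\Omega(\xi)|$.
\end{lemma}

\begin{proof}
By lemma \ref{ldet}, the function $b\mapsto\det\Gamma_b(\xi)$ belongs to $H_2$, so it vanishes at some
$b\in\Pi$. Then $D(\xi)=\lambda\,(c_1(b),-c_0(b))$ for some $\lambda\in\C$. At this $b$ and $\xi$,
$$
\partial_{b_1}\det\Gamma_b=-\lambda\Wr(b),\qquad\Omega=\lambda\nabla\det\Gamma_b,\qquad
|\Lambda(D)|^{1/2}\leq C|\lambda|^2|\Wr(b)|,
$$
the last by (\ref{quartic}). It is therefore enough to show that
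\begin{equation}
\label{twist}
|\partial_{b_1}\det\Gamma_b|\leq d^C|\xi|\,|\nabla\det\Gamma_b| .
\end{equation}

As $\Gamma_b$ is singular, its matrix of cofactors has rank at most one. Write it as $(r_jr'_l)$ and put
$f=(2\tau_2/d)^{1/2}\sum r_je_j^d$, $g=\sum r'_le_l^d$ and $a=b/d$. Jacobi's formula for the
derivative of a determinant gives
\begin{align*}
|\nabla\det\Gamma_b|&=\sqrt d\;\|f(\cdot+a)\,g(\cdot-a)\|,\\
\partial_{b_1}\det\Gamma_b&=d^{-1}\,\xi\big((\partial_xf)(\cdot+a)\,g(\cdot-a)-f(\cdot+a)\,(\partial_xg)(\cdot-a)\big).
\end{align*}
The argument of $\xi$ lies in $H_{2d}$, being the derivative of a curve in $H_{2d}$. By lemma
\ref{lwronski} of the appendix, its norm is at most $d^C\|f(\cdot+a)g(\cdot-a)\|$. This proves
(\ref{twist}).
\end{proof}

\begin{proposition}
\label{pall}
For all $\tau\in\K$ and all binary forms $P$ of degree $k$,
$$
d^{-C}\,|P|^2\,\frac{\big(\E|\Lambda(D)|^{k/2}\big)^2}{\E|D|^{2k}}\ \leq\ \E|P(D)|^2\ \leq\ C\,|P|^2\,\E|D|^{2k}.
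$$
\end{proposition}

\begin{proof}
The upper bound is clear. Let $\xi'$ be an independent copy of $\xi$, let $\E'$ be the expectation over
$\xi'$, and put $\tilde\xi=\xi+d^{-1/2}\xi'$. If $H\geq0$ is homogeneous of degree $2kd$, then
\begin{equation}
\label{scale}
\E H(\tilde\xi)=(1+1/d)^{kd}\,\E H(\xi)\leq e^k\,\E H(\xi).
\end{equation}

Let $f$ be a non-zero polynomial of degree at most $d$ on $\C^{2d}$. By the rotation invariance of
$\xi'$, the number $\E'\log|f(\tilde\xi)|$ is the expected logarithm of the Mahler measure of
$g(t)=f(\xi+td^{-1/2}\xi')$. This measure is at least $|g(0)|$ and at least $|g'(0)|/d$, as one sees by
writing the coefficients in terms of the roots. Also $g'(0)$ is a complex Gaussian of variance
$|\nabla f(\xi)|^2/d$. Hence
\begin{equation}
\label{mahler}
\E'\log|f(\tilde\xi)|\geq\log\big(|f(\xi)|+|\nabla f(\xi)|\big)-C\log d .
\end{equation}

Write $P=\kappa\,\ell_1\cdots\ell_k$, where the $\ell_j$ are linear forms of norm one. Then
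$|\kappa|\geq|P|/C$. Put $\Sigma=|D|+|\nabla D|$. A unitary change of basis in $\C^2$ multiplies
$\Omega$ by a phase, so each $f=\ell_j(D)$ satisfies $|\Omega|\leq(|f|+|\nabla f|)\Sigma$. By
(\ref{scale}), Jensen's inequality and (\ref{mahler}),
\begin{equation}
\label{lower}
\E|P(D)|^2\geq e^{-k}\,\E\exp\big(2\,\E'\log|P(D(\tilde\xi))|\big)\geq d^{-C}|P|^2\;\E\big(|\Omega|/\Sigma\big)^{2k}.
\end{equation}
On the other hand, lemma \ref{lgrad} and the Cauchy-Schwarz inequality give
\begin{equation}
\label{cs}
\big(\E|\Lambda(D)|^{k/2}\big)^2\leq d^C\;\E\big(|\Omega|/\Sigma\big)^{2k}\;\E\big(|\xi|\,\Sigma\big)^{2k}.
\end{equation}

It remains to bound the last factor. The functions $|D|^{2k}$ and $|\nabla D|^{2k}$ are homogeneous of
degree at most $2kd$. In polar coordinates, the factor $|\xi|^{2k}$ therefore multiplies their
expectations by at most $(2d+kd+k)^k$. Next, homogeneous polynomials in $\xi'$ of different degrees are
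orthogonal, so
$$
\E'|D(\tilde\xi)|^2\geq|D(\xi)|^2+d^{-1}|\nabla D(\xi)|^2 .
$$
Jensen's inequality and (\ref{scale}) then give $\E|\nabla D|^{2k}\leq(ed)^k\,\E|D|^{2k}$. Thus
$\E(|\xi|\Sigma)^{2k}\leq d^C\,\E|D|^{2k}$. The lower bound now follows from (\ref{lower}) and
(\ref{cs}).
\end{proof}

\section{Hall Viscosity in Genus One}
\label{s4}

\subsection{The Norms of the Read-Rezayi States}

\begin{theorem}
\label{tnorm}
For every $k\geq1$ there is a real number $f_k$ such that, with $N=kd$,
$$
\lim_{d\to\infty}\frac1N\log\left(\frac{N!}{(d!)^{2k}}\,\frac{\|\Psi_P\|^2}{|P|^2}\right)=f_k-\log\tau_2 .
$$
The convergence is uniform over the non-zero binary forms $P$ of degree $k$ and over $\tau$ in compact
subsets of $\HH$.
\end{theorem}

\begin{proof}
By corollary \ref{climit} and proposition \ref{pall}, $d^{-1}\log(\E|P(D)|^2/|P|^2)$ converges to
$\varphi_0$, uniformly in $P$ and in $\tau\in\K$. The constant $\varphi_0$ does not depend on $\K$,
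since any two compact sets lie in a third. By (\ref{fock}) the theorem holds with
$f_k=\varphi_0/k-\log2$.
\end{proof}

\subsection{The Berry Curvature}

Let ${\cal P}$ be a non-zero holomorphic subbundle of the trivial bundle over $\HH$ whose fibre is the
space of binary forms of degree $k$. We take it independent of $d$, and put
$V_d=\{\Psi_P:P\in{\cal P}\}$. When ${\cal P}$ is the whole bundle, $V_d$ is the bundle of all
Read-Rezayi states. When ${\cal P}$ has rank one, it is a single family of states.

\begin{theorem}
\label{tvisc}
For every $k\geq1$ and every ${\cal P}$, the measures $s_{V_d}\,\dd\mu$ converge to $\dd\mu$ against
continuous functions of compact support. If ${\cal O}\subset\HH$ is relatively compact and
$\mu(\partial{\cal O})=0$, then
$$
\lim_{d\to\infty}\int_{\cal O}s_{V_d}\,\dd\mu=\mu({\cal O}).
$$
\end{theorem}

\begin{proof}
Let $P_1,\dots,P_r$ be a local holomorphic frame of ${\cal P}$ and let $h_d$ be the Gram matrix of the
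states $\Psi_{P_j}$. By theorem \ref{tnorm}, every eigenvalue of $h_d$ equals
$$
\frac{(d!)^{2k}}{N!}\,e^{N(f_k-\log\tau_2+o(1))},
$$
locally uniformly in $\tau$. After subtraction of constants, $(rN)^{-1}\log\det h_d$ therefore
converges locally uniformly to $-\log\tau_2$. Its Laplacian is $s_{V_d}/\tau_2^2$, and it converges in
the sense of distributions to the Laplacian of $-\log\tau_2$, which is $1/\tau_2^2$.

Since $s_{V_d}\geq0$, the convergence extends from smooth test functions to continuous ones and to the
indicator function of ${\cal O}$, by approximation from above and from below.
\end{proof}

\subsection{The Case of the Laughlin States}

Here the particles themselves play the role of the noise. The first assertion below is a thermodynamic
limit for the one-component plasma, of the kind obtained by electrostatic methods in \cite{LS,BBNY}.
Lemma \ref{lblock} gives a short proof for tori of all shapes.

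\begin{theorem}
\label{tlaughlin}
Let $m\geq1$ and $N=d$. The Gram matrix of the states (\ref{laughlin}) is a scalar $h_N(\tau)$, and
$$
\lim_{N\to\infty}\frac1N\log\frac{h_N(\tau)}{h_N(i)}=-\frac m2\log\tau_2,
$$
locally uniformly on $\HH$. The conclusions of theorem \ref{tvisc} hold for the bundle of Laughlin
states, with the limit $\dd\mu$ replaced by $\frac m2\dd\mu$.
\end{theorem}

\begin{proof}
Translating all particles by $(\frac1{md},0)$ multiplies $\Psi_j$ by $e^{2\pi i(j+\alpha)/m}$.
Translating them by $(0,\frac1{md})$ takes $|\Psi_j|$ to $|\Psi_{j+1}|$. So the $\Psi_j$ are
orthogonal and have equal norms. By (\ref{frob}), $S^m$ is a linear combination of the $\Psi_j$ whose
coefficients are those of $\vt_*^m$ in the basis $F_j$. They depend on $d$ only through its parity, so
$$
C^{-1}h_N\leq\|S^m\|^2\leq Ch_N .
$$

Let $p_1,\dots,p_d$ be independent and uniform in $\Pi$, and put $T=\sum_lv^0(p_l)v^0(p_l)^*$. Then
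\begin{equation}
\label{lmoment}
\E(\det T)^m=(2\tau_2/d)^{md/2}\,\|S^m\|^2 .
\end{equation}
We show that the logarithm of the left side varies by $o(d)$ as $\tau$ ranges over $\K$.

Let $\Delta_j$ be the Gram determinant of $v^0(p_1),\dots,v^0(p_j)$, with $\Delta_0=1$. By
(\ref{resol}), the mean squared distance from $v^0(p)$ to a subspace of dimension $j$ is $(d-j)/d$.
Hence
$$
\E[\det T\mid p_1,\dots,p_{d-n}]=\frac{n!}{d^n}\,\Delta_{d-n}.
$$
By Jensen's inequality, $\|\Delta_{d-n}\|_{L^m}\leq(d^n/n!)\|\det T\|_{L^m}$. We expand $\det(\ve+T)$
in the principal minors of the Gram matrix and apply Minkowski's inequality, to get
\begin{equation}
\label{lremove}
1\leq\frac{\|\det(\ve+T)\|_{L^m}}{\|\det T\|_{L^m}}\leq\sum_{n=0}^d\binom dn\frac{(\ve d)^n}{n!}
\leq\sum_{n\geq0}\frac{(d\sqrt\ve)^{2n}}{(n!)^2}\leq e^{2d\sqrt\ve}.
\end{equation}

Take $u$ from lemma \ref{lblock}, put $T^\flat=\sum_lu(p_l)u(p_l)^*$, and let
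$$
X=m\tr\log(1+T/\ve),\qquad Y=m\tr\log(1+T^\flat/\ve).
$$
Then $\E\det(\ve+T)^m=\ve^{md}\,\E e^X$. Each point falls in each square with probability $R^2/d$, so
the law of $Y$ does not depend on $\tau$. We have $0\leq X,Y\leq Cd/\ve$, and as in (\ref{lip}),
$$
|X-Y|\leq\frac C\ve\sum_lg(p_l),\qquad g=\|I_0v^0-u\| .
$$
The function $g$ is bounded by $C$, and its mean is at most $CR^{-1/2}$ by (\ref{approx}). For given
$q$ and large $R$, independence therefore gives $\E e^{q|X-Y|}\leq e^d$. By lemma \ref{lholder},
$\log\E e^X$ varies by $o(d)$ over $\K$.

By (\ref{lremove}), $\log\E(\det T)^m$ then varies by at most $2md\sqrt\ve+o(d)$, for every $\ve>0$.
Together with (\ref{lmoment}) this proves the first assertion. The second follows as in the proof of
theorem \ref{tvisc}.
\end{proof}

\section{General Comments and Conclusions}

Theorems \ref{tvisc} and \ref{tlaughlin} establish (\ref{main}). The value of $\bar s$ comes entirely
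from the factor $\tau_2^{-1/2}$ in (\ref{orth}). Each of the filled Landau levels from which a state is
built contributes $1/2$ for each of its particles, and the rest of the norm is independent of $\tau$
to order $N$. By theorem \ref{tnorm} this remainder is also the same for all the $k+1$ non-abelian
states. This is why theorem \ref{tvisc} holds for each subbundle, and not only for the average over
the ground states.

The restriction to compact sets of shapes is natural. At fixed $N$, the orbital spin of a Laughlin
state drops to $1/2$ in the thin torus limit \cite{ZNS,Fr}.

Three questions are not settled here. The first is the convergence of $s_N(\tau)$ at each point. It
requires control of the second derivatives of the $o(N)$ error, and our argument does not distinguish
the liquid from the crystal that is expected for large $m$. The second is the constant term in the
logarithm of the norm, which should contain the central charge \cite{Kl}. The third is the case of the
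Read-Rezayi states multiplied by a further Jastrow factor, in particular the fermionic ones, for which
we have no analogue of proposition \ref{premove}.

\section{Appendix}

We prove here the inequality used in lemma \ref{lgrad}. The product of two theta functions can be
exponentially smaller than the product of their norms. The lemma shows that it then remains small when
one factor is differentiated.

\begin{lemma}
\label{lwronski}
Let $\tau\in\K$, $f,g\in H_d$ and $a\in[-1,1]^2$. Then
$$
\|(\partial_xf)(\cdot+a)\,g(\cdot-a)\|_{L^2(\Pi)}\leq d^C\,\|f(\cdot+a)\,g(\cdot-a)\| .
$$
\end{lemma}

\begin{proof}
We may assume that $f\neq0$. Let $p_1,\dots,p_d$ be its zeros, and let $\delta(p)$ be the distance from
$p$ to $\Z^2$. The function $\hat\vt(p)=e^{-\pi\tau_2y^2}|\vt(z)|$ is $\Z^2$-periodic, and the gradient
of $\log\hat\vt$ is at most $C/\delta$. The difference $\log|f(p)|-\sum_j\log\hat\vt(p-p_j)$ is
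periodic and harmonic in $z$, hence constant.

Write $f=e^{\pi id\tau y^2}\theta(z)$. Then $\partial_xf/f=\theta'/\theta$, whose modulus is the length
of the gradient in the $z$-plane of $\log|\theta|=\log|f|+\pi d\tau_2y^2$. As $\delta\leq1$, we obtain
$$
|\partial_xf(p)|\leq C\,|f(p)|\sum_{j=1}^d\frac1{\delta(p-p_j)},\qquad p\in[-1,2]^2 .
$$

Let $\psi=f(\cdot+a)g(\cdot-a)\in H_{2d}$. By (\ref{basis}), the first derivatives of the $e_j^{2d}$
are at most $d^C$ on $\Pi$. By (\ref{orth}), the periodic function $|\psi|$ is therefore Lipschitz with
constant $d^C\|\psi\|$. It vanishes at each $p_j-a$, so
$$
|\psi(p)|\leq d^C\|\psi\|\,\delta(p+a-p_j)\qquad\text{for every }j .
$$
The last two inequalities give $|(\partial_xf)(p+a)\,g(p-a)|\leq d^C\|\psi\|$ on $\Pi$.
\end{proof}

\end{document}
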